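\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\cY{\mathcal Y}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\cK{\mathcal K}
\def\cP{\mathcal P}
\def\cM{\mathcal M}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\FPP}{FPP}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}

\title[Iterated Galois groups up to iteration]{The inverse Galois problem of iterated Galois groups up to iteration}
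\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which closed groups of tree automorphisms are geometric iterated Galois groups of tamely ramified rational functions? We answer this question up to passing to an iterate, an operation that changes neither the group nor its action on the ends of the tree.

For fractal regular branch groups the answer is a local-global principle: the group occurs if and only if each of its finite levels is the monodromy group of some rational function. In general, the groups that occur are exactly the profinite iterated monodromy groups of topological branched self-covers of the sphere, obstructed or not.

We also prove that every such group that occurs in positive characteristic occurs over $\CC$ up to iteration, and that the group of every tamely ramified rational function is determined by its post-critical dynamics and the Hurwitz data of one iterate. In particular, every fixed-point proportion attained in tame positive characteristic is attained over $\CC$.
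\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and let $f\in K(x)$ have degree $d\geq2$. We always assume that $f$ is \textit{tamely ramified}, so no local degree is divisible by the characteristic. The iterated preimages of a transcendental $t$ form a $d$-regular rooted tree $T$. Their Galois group over $K^{\mathrm{sep}}(t)$ is the \textit{geometric iterated Galois group}
$$G(f):=G_\infty(K^{\mathrm{sep}},f,t)\leq\Aut(T),$$
a closed subgroup defined up to conjugacy. Since the work of Odoni \cite{Odoni}, these groups have been the main tool for studying prime divisors of orbits and periodic points over finite fields.

The inverse Galois problem for this family, as formulated by Radi \cite{Radi}, asks which subgroups of $\Aut(T)$ arise. Necessary conditions are known: the groups are fractal, and Radi shows under a martingale hypothesis that they are virtually mixing. Realizations have come from computing $G(f)$ in particular families \cite{AH,HLW,Pink1}. We look for conditions that are also sufficient.

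Let $\pi_n(G)$ be the permutation group induced by $G$ on level $n$. A transitive group of degree $D$ has \textit{genus zero} if it has generators $g_1,\dots,g_r$ with
$$g_1\cdots g_r=1\quad\text{and}\quad\sum_i\bigl(D-\#\{\text{cycles of }g_i\}\bigr)=2D-2.$$
Equivalently, it is the monodromy group of a complex rational function. For complex $f$, every $\pi_n(G(f))$ has genus zero.

There are two obstacles to a converse. First, the rational functions realizing the different levels need not be iterates of anything. Second, a topological self-cover of the sphere need not have a rational model. For example, there is a quadratic branched cover whose critical points lie in two different $2$-cycles, but no quadratic rational function has two $2$-cycles \cite{FKKPS}. We deal with both obstacles by grouping the levels of the tree.

\begin{Definition}
For $G\leq\Aut(T)$, let $G^{[k]}$ be the same group acting on the $d^k$-regular tree formed by the levels $0,k,2k,\dots$. We say that $G$ is \textit{realizable up to iteration} if some $G^{[k]}$ is conjugate to $G(g)$ for a tamely ramified rational function $g$ over some field.
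\end{Definition}

Note that $G(f)^{[k]}=G(f^k)$. Our first result reduces the dynamical inverse Galois problem for regular branch groups to the classical one. The definitions are recalled in Section \ref{sec:branch}.

\begin{Theorem}\label{thm:genus}
A closed fractal regular branch group $G\leq\Aut(T)$ is realizable up to iteration if and only if $\pi_n(G)$ has genus zero for every $n\geq1$.
\end{Theorem}

No compatibility between the generators at different levels is required, and $G$ need not be topologically finitely generated.

To treat all closed groups, we define $G(f)$ also for a branched self-cover $f$ of $S^2$, as the inverse limit of the monodromy groups of the iterates.

\begin{Theorem}\label{thm:real}
Let $f$ be a tamely ramified rational function over any field, or an orientation-preserving branched self-cover of $S^2$, of degree $d\geq2$. Then there are $k\geq1$ and $g\in\CC(x)$ such that $G(g)$ is conjugate to $G(f)^{[k]}$. Moreover:
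\begin{enumerate}[\normalfont(1)]
\item Every sufficiently large $k$ works, except possibly when $f$ is post-critically finite with orbifold signature $(2,2,2,2)$.
\item If $f$ is post-critically finite, then $g$ can be defined over a number field and given the ramification portrait of $f^k$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}
For a closed group $G\leq\Aut(T)$ the following are equivalent:
\begin{enumerate}[\normalfont(1)]
\item $G$ is realizable up to iteration;
\item $G$ is realizable up to iteration over $\CC$;
\item some $G^{[k]}$ is conjugate to $G(F)$ for a branched self-cover $F$ of $S^2$.
\end{enumerate}
\end{Corollary}

For post-critically finite covers, (3) is a combinatorial condition on a wreath recursion \cite{BD}. Thurston's criterion \cite{DH} imposes no further restriction on the group.

In positive characteristic, Theorem \ref{thm:real} concerns lifting. Pink \cite{Pink2} lifted post-critically finite quadratic maps in odd characteristic together with their groups, and Tedeschi \cite{Ted} proposed a dynamical Oort conjecture about such lifts. We obtain the group in characteristic zero for every tame map, after iteration. We do not assert that $g$ reduces to $f^k$.

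The link between topology and Galois theory in Theorem \ref{thm:real} is a general form of semirigidity. Forms in which the portrait alone determines the group were proved for special families in \cite{AH,HLW,Pink1}. We use in addition the class $\cY_N(f)$ of Section \ref{sec:chains}. It records the topological type of $N$ iterates with finitely many marked points.

\begin{Theorem}\label{thm:rigid}
For every $f$ as in Theorem \ref{thm:real} there is an $N$ with the following property. Let $g$ be another such map, possibly in a different characteristic. Suppose that a bijection between the post-critical sets conjugates $f$ to $g$, matches the critical values, and identifies $\cY_N(f)$ with $\cY_N(g)$. Then $G(f)$ and $G(g)$ are conjugate.
\end{Theorem}

The \textit{fixed-point proportion} $\FPP(G)$ is the Haar measure of the set of elements that fix an end of $T$. It is the same for $G$ and $G^{[k]}$. So Theorem \ref{thm:real} has the following consequence for the classification problem studied in \cite{FR,Radi}.

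\begin{Corollary}
The set of values of $\FPP(G(f))$ is the same for complex rational functions, for tamely ramified rational functions over all fields, and for branched self-covers of $S^2$.
\end{Corollary}

Our results concern the geometric group, and not the arithmetic group or its specializations. We do not characterize the groups realizable with $k=1$. We also do not know whether the branch hypothesis can be removed from Theorem \ref{thm:genus}.

\subsection*{Organization}
Section \ref{sec:chains} introduces chains of branched covers and proves Theorem \ref{thm:rigid}. Section \ref{sec:twist} proves an auxiliary result on twists of Thurston maps. Theorem \ref{thm:real} is proved in Section \ref{sec:real} and Theorem \ref{thm:genus} in Section \ref{sec:branch}.

\section{Chains of branched covers}\label{sec:chains}

All homeomorphisms and branched covers preserve orientation. By compactness, two closed subgroups of $\Aut(T)$ are conjugate as soon as their actions on every truncated tree are conjugate.

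\subsection{Basic definitions}

Let $f$ be as in Theorem \ref{thm:real}, with set of critical values $V$ and post-critical set $P$. If $\#P=2$, then $f$ has the group and the portrait of $x^{\pm d}$, and there is nothing to prove. We assume $\#P\geq3$.

Choose $J$ large and put
$$Q:=\bigcup_{j=0}^Jf^j(V),\qquad Q':=Q\cap f^{-1}(Q).$$
The points of $Q\setminus Q'$ are called \textit{free}. If $P$ is finite, then $Q=Q'=P$. Otherwise we may assume the following:
\begin{itemize}
\item $\#Q'\geq5$;
\item the forward orbits of the free points are infinite and pairwise disjoint, and never return to $Q$;
\item each free point lies outside $V$ and has exactly one preimage in $Q'$.
\end{itemize}
We regard $Q$ as a subset of $S^2$.

\begin{definition}
A \textit{link} is a branched self-cover of $S^2$ of degree $d$ that has critical value set $V$ and agrees with $f$ on $Q'$. A \textit{chain} is a tuple $(f_1,\dots,f_n)$ of links. Consider the following moves, where $\alpha$ is a homeomorphism fixing $Q$ pointwise and $h$ is a homeomorphism isotopic to the identity rel $Q'$:
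\begin{enumerate}[(a)]
\item replace $f_j$ by $f_j\alpha^{-1}$ and, if $j<n$, replace $f_{j+1}$ by $\alpha f_{j+1}$;
\item replace $f_j$ by $f_jh$;
\item replace $f_1$ by $\alpha f_1$.
\end{enumerate}
A \textit{class} is an equivalence class of chains under these moves. We write $\approx$ for equivalence under (a) and (b) alone. A chain is \textit{generic} if the points $f_1\cdots f_j(q)$, for $1\leq j\leq n$ and $q$ free, are distinct and lie outside $Q$.
\end{definition}

The monodromy group of $f_1\cdots f_n$ acts on a tree with $n$ levels.

\begin{lemma}\label{lem:mon}
Every class contains generic chains, and their monodromy groups are conjugate.
\end{lemma}

\begin{proof}
Moves (b), applied for $j=1,2,\dots$ in turn, make a chain generic. Moves (a) and (c) preserve genericity and monodromy, and any sequence of moves can be reordered so that they come first. It therefore suffices to compare generic chains $(f_j)$ and $(f_jh_j)$.

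Choose isotopies $h_{j,t}$ rel $Q'$ from the identity to $h_j$. Treat the pairs $(j,q)$ in order of increasing $j$. To keep $(f_jh_{j,t})$ generic, the path $t\mapsto h_{j,t}(q)$ must avoid finitely many points that move without collisions. On a surface this is achieved by a small perturbation of the isotopy with fixed endpoints. The compositions then form a continuous family of covers, branched over a finite set that moves without collisions. Their monodromy is constant.
\end{proof}

We call this group the \textit{monodromy group of the class}.

A \textit{rational chain} consists of rational functions $g_1,\dots,g_n$ of degree $d$ and injections $\iota_0,\dots,\iota_n\colon Q\to\PP^1$. We require that $g_j$ has critical value set $\iota_{j-1}(V)$ and that $g_j\iota_j=\iota_{j-1}f$ on $Q'$. We normalize each $\iota_j$ to send three chosen points of $Q'$ to $0,1,\infty$. Rational chains form a variety defined over $\QQ$. Over $\CC$, extending the $\iota_j$ to homeomorphisms assigns a class to each rational chain, and this class is locally constant on the variety.

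\subsection{Coherent families}

\begin{definition}
A \textit{coherent family} is a sequence $(\cY_n)_{n\geq1}$, where $\cY_n$ is a class of chains of length $n$, such that deleting either the first or the last link of a chain in $\cY_{n+1}$ gives a chain in $\cY_n$.
\end{definition}

\begin{proposition}\label{prop:coh}
The map $f$ gives a coherent family $(\cY_n(f))$ in which $\cY_n(f)$ has monodromy group $\pi_n(G(f))$.
\end{proposition}

\begin{proof}
For a branched self-cover, take the class of the generic chain $(f,\dots,f)$. For a rational function we may assume that $K$ is countable and algebraically closed. In characteristic zero we embed $K$ in $\CC$.

In characteristic $p$, let $W$ be the ring of Witt vectors of $K$ and fix an embedding $W\subset\CC$. We use Grothendieck's lifting theorem (see \cite{Fulton} and \cite[Expos\'e XIII]{SGA}): over a complete noetherian local ring $R$ with residue field $K$, a tame cover of $\PP^1_K$ lifts uniquely to a cover tamely ramified along any prescribed lifts of its branch points. When $R=W$, the geometric monodromy groups of the two fibers agree.

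We can thus lift the rational chain $(f,\dots,f)$ to $W$ one link at a time. The only choices are the lift of $\iota_0$ and the lifts of the free points at each level. All these lifts are specializations of a single lift over a power series ring $R$ over $W$. The scheme $\operatorname{Spec}R[1/p]$ is connected and has a $W[1/p]$-point. It therefore maps into one geometrically connected component of the variety of rational chains, and all the lifts have the same class $\cY_n(f)$.

Deleting the first or the last link of a lift gives a lift, so the family is coherent. A lift is generic because its reduction is. Its composition is tamely ramified along disjoint sections, so it has the monodromy group of $f^n$, compatibly with the intermediate covers.
\end{proof}

In characteristic $p$ the notation $\cY_n(f)$ refers to the chosen embedding of $W$, and in characteristic zero to the chosen embedding of $K$.

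\subsection{Semirigidity}

The next argument is modeled on the stabilization of the limit degree in difference algebra \cite{Cohn}.

\begin{proposition}\label{prop:finite}
Let $(\cY_n)$ be a coherent family.
\begin{enumerate}[\normalfont(1)]
\item There is an $N$ such that a chain of length $n\geq N$ lies in $\cY_n$ whenever each block of $N$ consecutive links lies in $\cY_N$.
\item There is a link $F$ such that $(F,\dots,F)\in\cY_n$ for all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) There are finitely many links up to $\approx$, because there are finitely many covers of degree $d$ branched over $V$. For $c\in\cY_n$, let $\Ext(c)$ be the set of $\approx$-classes of links $g$ with $(c,g)\in\cY_{n+1}$. A move on $c$ either leaves $\Ext(c)$ unchanged or composes it with a homeomorphism $\alpha$. So $a_n:=\#\Ext(c)$ depends only on $n$. Coherence gives
$$\Ext(f_1,\dots,f_n)\subseteq\Ext(f_2,\dots,f_n).$$
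Hence $a_n$ is non-increasing, and we can choose $N\geq2$ such that it is constant for $n\geq N-1$. The inclusion is then an equality for $n\geq N$. Thus $\Ext(c)$ is the set of extensions of the last $N-1$ links of $c$, and (1) follows by induction on $n$.

(2) Take $(f_1,\dots,f_N)\in\cY_N$. Both truncations lie in $\cY_{N-1}$, so
$$(f_2,\dots,f_N)\approx(\alpha f_1,f_2,\dots,f_{N-1})$$
for some $\alpha$. Put $F:=f_1\alpha$. The relation $\approx$ is preserved by adding a first link and by deleting the last link. Therefore
$$(f_1,\dots,f_N)\approx(F,f_1,\dots,f_{N-1})\approx(F,F,f_1,\dots,f_{N-2})\approx\dots\approx(F,\dots,F).$$
Now apply (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Take $N$ from Proposition \ref{prop:finite} for the family of $f$. Every block of $N$ links of a chain in $\cY_n(g)$ lies in $\cY_N(g)=\cY_N(f)$. So $\cY_n(g)=\cY_n(f)$ for all $n$, and Proposition \ref{prop:coh} finishes the proof.
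\end{proof}

\section{Twists of Thurston maps}\label{sec:twist}

In this section $F$ is a post-critically finite branched self-cover of $S^2$ of degree $d\geq2$, with post-critical set $P$ and $\#P\geq3$. We write $e_n(x)$ for the local degree of $F^n$ at $x$, and $\sigma$ for Thurston's pullback map on the Teichm\"uller space of $(S^2,P)$.

\begin{proposition}\label{prop:twist}
Let $\Gamma$ have finite index in the pure mapping class group $\PMod(S^2,P)$. There are $k\geq1$ and $\psi_1,\dots,\psi_k\in\Gamma$ such that the pullback map of $\psi_1F\cdots\psi_kF$ has a fixed point. If the signature of $F$ is not $(2,2,2,2)$, every sufficiently large $k$ works.
\end{proposition}

If $\#P=3$, Teichm\"uller space is a point, so we assume $\#P\geq4$. The main step is to show that Thurston's linear operator on curves contracts on average over twists.

Twisting by means of a virtual endomorphism goes back to Bartholdi and Nekrashevych \cite{BN}. Lemma \ref{lem:id} is a topological version of the comparison of $\psi$-classes used by Ramadas \cite{Ram}, who obtains strict contraction in the presence of a periodic critical point. For the remaining case we borrow the idea of counting intersections with lifted arcs from Pilgrim and Tan \cite{PT}. The clean curves below were suggested by the maps of zero Lyapunov exponent of Favre and Rivera-Letelier \cite{FRL}.

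\subsection{Averaging over twists}

The classes $\psi$ for which $\psi F=F\widetilde\psi$, with $\widetilde\psi$ fixing $P$ pointwise, form a subgroup of finite index. On it, $\varphi(\psi):=\widetilde\psi$ is a homomorphism. Put
$$\Gamma_0:=\Gamma,\qquad\Gamma_{n+1}:=\Gamma\cap\varphi^{-1}(\Gamma_n).$$
The map $\varphi$ injects $\Gamma_{n+2}\backslash\Gamma_{n+1}$ into $\Gamma_{n+1}\backslash\Gamma_n$. After replacing $\Gamma$ by some $\Gamma_n$, all these indices are equal. Then
\begin{equation}\label{eq:markov}
\varphi^k\colon\Gamma_{k+j}\backslash\Gamma_k\longrightarrow\Gamma_j\backslash\Gamma\quad\text{is bijective for all }j,k.
\end{equation}

A \textit{curve} is a simple closed curve in $S^2\setminus P$ with one side designated as its inside. It is \textit{null} if one side misses $P$, \textit{peripheral} if one side contains exactly one point of $P$, and \textit{essential} otherwise. A \textit{$k$-lift} of $\gamma$ is a component $\delta$ of $F^{-k}(\gamma)$. Its inside is the side that maps, near $\delta$, to the inside of $\gamma$. We write $\deg\delta$ for its degree over $\gamma$. Only essential curves have essential lifts.

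By \eqref{eq:markov}, lifts can be \textit{spliced}. Namely, suppose that $\delta$ is an essential $k$-lift of $\gamma$, that $\delta_1\in\Gamma\delta$ and that $j\geq0$. After moving $\gamma$ by an element of $\Gamma_k$, we may assume that $\delta\in\Gamma_j\delta_1$. The $j$-lifts of $\delta$ are then translates under $\Gamma$ of those of $\delta_1$.

A function $h$ on isotopy classes of essential curves is \textit{admissible} if it is invariant under some $\Gamma_k$. Let $\overline h(\gamma)$ be the average of $h(\psi\gamma)$ over $\psi\in\Gamma_k\backslash\Gamma$. Define
$$(\cL h)(\gamma):=\sum_\delta\frac{h(\delta)}{\deg\delta},$$
where $\delta$ runs over the essential $1$-lifts of $\gamma$. There are finitely many $\Gamma$-orbits of essential curves, so $Bh:=\overline{\cL h}$ is a non-negative matrix on $\Gamma$-invariant functions. By \eqref{eq:markov} we have $\overline{\cL h}=B\overline h$ for every admissible $h$, and so
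\begin{equation}\label{eq:B}
\overline{\cL^nh}=B^n\overline h.
\end{equation}

Let $h$ be invariant under any subgroup of finite index. We write $\EE h$ for the sum, over the $\PMod(S^2,P)$-orbits of essential curves, of the average of $h$ on the orbit. For $x,y\in F^{-n}(P)$, put
$$\Delta^n_{x,y}(\gamma):=\sum\left\{\frac1{\deg\delta}:\delta\text{ an $n$-lift of $\gamma$ separating $x$ from $y$}\right\}.$$

\begin{lemma}\label{lem:id}
There is a $\kappa>0$ such that, for all $n$ and all distinct $x,y\in F^{-n}(P)$,
$$\EE\Delta^n_{x,y}=\frac\kappa{e_n(x)}+\frac\kappa{e_n(y)}.$$
\end{lemma}

\begin{proof}
Let $\Sigma$ be $S^2$ minus small open discs around the points of $P$, and let $\Mod(\Sigma)$ be its mapping class group fixing the boundary pointwise. Filling all the holes except $p$ and $q$ gives a homomorphism $\ell_{pq}\colon\Mod(\Sigma)\to\ZZ$. On a Dehn twist $T_\gamma$ it equals $1$ if $\gamma$ separates $p$ from $q$, and $0$ otherwise.

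The $\ell_{pq}$ form a basis of $\operatorname{Hom}(\Mod(\Sigma),\QQ)$. Indeed, evaluating on twists around one and two holes shows that they are independent. Also, $\Mod(\Sigma)$ is the product of $\ZZ^{\#P-1}$ and the pure braid group on $\#P-1$ strands \cite{FM}, so its abelianization has rank $\binom{\#P}2$.

Orbits of essential curves correspond to subsets $S\subset P$ with $2\leq\#S\leq\#P-2$. Every pair of points is separated by the same number $2\kappa$ of these subsets. Let $T_S$ be a twist in the orbit $S$, and $T_p$ the twist around the hole $p$. Every homomorphism $\lambda\colon\Mod(\Sigma)\to\QQ$ then satisfies
\begin{equation}\label{eq:lantern}
\sum_S\lambda(T_S)=\kappa\sum_p\lambda(T_p),
\end{equation}
because every $\ell_{pq}$ does.

Choose a normal subgroup $\Lambda$ of finite index whose elements lift to homeomorphisms of $F^{-n}(\Sigma)$ fixing the boundary. Lifting, and then filling all the holes except $x$ and $y$, defines $\lambda_0\colon\Lambda\to\ZZ$. For sufficiently divisible $m$, the twist $T_\gamma^m$ lifts to $\prod_\delta T_\delta^{m/\deg\delta}$. Hence $\lambda_0(T_\gamma^m)=m\Delta^n_{x,y}(\gamma)$.

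Let $\lambda$ be the transfer of $\lambda_0$ divided by the index of $\Lambda$. Then $\lambda(T_S)$ is the average of $\Delta^n_{x,y}$ on the orbit $S$, and $\sum_p\lambda(T_p)=1/e_n(x)+1/e_n(y)$. Apply \eqref{eq:lantern}.
\end{proof}

\subsection{Contraction on average}

\begin{lemma}\label{lem:radius}
If the signature of $F$ is not $(2,2,2,2)$, then $B$ has spectral radius less than $1$.
\end{lemma}

\begin{proof}
We assume that the spectral radius is at least $1$ and show that the signature is $(2,2,2,2)$.

\smallskip
\textit{Step 1: an invariant functional.}
Every essential lift separates two points of $P$. So $\EE\cL^n1$ is bounded above, by Lemma \ref{lem:id}. It is bounded away from zero by \eqref{eq:B} and our assumption. Since $\EE\cL^nh=\EE B^n\overline h$, there is a sequence $N\to\infty$ along which
$$\xi(h):=\lim\frac1N\sum_{n<N}\EE\cL^nh$$
exists for every admissible $h$. The functional $\xi$ is a non-zero, non-negative combination of averages over $\Gamma$-orbits. It satisfies $\xi(\cL h)=\xi(h)$ and is unchanged when insides and outsides are exchanged. Let $\cS$ be the union of the orbits of positive weight. Essential lifts of curves in $\cS$ lie in $\cS$.

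Let $\rho_{n,p}(\gamma)$ be the sum of $1/\deg\delta$ over the $n$-lifts that are peripheral around $p$, and put $u_n(p):=\kappa/e_n(p)-\EE\rho_{n,p}$. Sort the $(n+k)$-lifts of a curve by the $n$-lift that they cover. For distinct $x,y\in F^{-k}(P)$, Lemma \ref{lem:id} then gives
$$\EE\cL^n\Delta^k_{x,y}=\frac{u_n(F^kx)}{e_k(x)}+\frac{u_n(F^ky)}{e_k(y)}.$$
The case $k=0$ shows that the averages of $u_n(p)$ converge along our sequence, say to $u(p)$. Put $\alpha(x):=u(F^kx)/e_k(x)$. We obtain
\begin{equation}\label{eq:xi}
\xi\Bigl(\sum_{x\neq y}c_{x,y}\Delta^k_{x,y}\Bigr)=\sum_{x\neq y}c_{x,y}\bigl(\alpha(x)+\alpha(y)\bigr)
\end{equation}
whenever the weights $c_{x,y}$ are invariant under the lifts through $F^k$ of the elements of $\Gamma_k$.

The function $\Delta^0_{p,q}+\Delta^0_{p,r}-\Delta^0_{q,r}$ is twice the indicator of the curves that separate $p$ from both $q$ and $r$. For each $p$, some curve of $\cS$ does so for suitable $q$ and $r$. Hence $u(p)>0$. Since $u_n(p)\leq\kappa/e_n(p)$, the map $F$ has no periodic critical point. In particular, every point of $P$ has an iterated preimage outside $P$, and every peripheral curve has a null lift.

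\smallskip
\textit{Step 2: wide lifts.}
For a $k$-lift $\delta$ of $\gamma$, let $i(\delta)$ be the number of preimages inside $\delta$ of a point outside $\gamma$. Let $o(\delta)$ be the number of preimages outside $\delta$ of a point inside $\gamma$. Both are counted with multiplicity. Call $\delta$ \textit{wide} if both are positive, that is, if both sides of $\delta$ map onto $S^2$. If $\delta'$ is a lift of $\delta$, its number $i$ relative to $\gamma$ is
$$i(\delta')d^k+\deg(\delta')\,i(\delta),$$
and similarly for $o$. So each of $i$ and $o$ is positive for a composite of lifts as soon as it is positive for one factor.

We claim that no curve of $\cS$ has a wide null lift. Otherwise there is a $k$ such that the indicator $h$ of the curves having a wide null $k$-lift satisfies $\xi(h)>0$. Fix $p\in P$ and a curve $\gamma$. Let $\beta$ be an essential $n$-lift of $\gamma$ with $h(\beta)=1$ and $n+k\leq N$.

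The wide null lift of $\beta$ bounds a disc that misses $P$ and contains at least $\#F^{-n}(P)\geq d^n$ points of $F^{-n-k}(P)$. Under $F^{N-n-k}$, this disc has $d^{N-n-k}$ homeomorphic preimages, and none contains $p$. Their boundaries contribute at least $d^{N-2k}/\deg\beta$ to
$$\sum_{x\in F^{-N}(P)}\Delta^N_{x,p}(\gamma).$$
A given $N$-lift is counted for at most $k$ values of $n$, since lifts of null curves are null. Applying $\EE$ and Lemma \ref{lem:id}, we find
$$\frac{d^{N-2k}}k\sum_{n\leq N-k}\EE\cL^nh\leq2\kappa\,\#P\,d^N.$$
This contradicts $\xi(h)>0$, and the claim follows.

Call an essential curve $\delta$ \textit{clean} if all lifts, under all iterates, of all curves in $\Gamma\delta$ are essential. By splicing, lifts of clean curves are clean. By splicing, the claim and the end of Step 1, \emph{every wide lift of a curve in $\cS$ is essential and clean}.

\smallskip
\textit{Step 3: the $k$-lifts of a clean curve are parallel.}
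The ratio $\#F^{-k}(p)/d^k$ is non-increasing in $k$ and eventually less than $1$. Write its limit as $1-w_p$, where $w_p>0$.

Let $D$ be a side of a clean curve. The tree dual to the $k$-lifts of this curve has at most $\#P$ leaves. So the Euler characteristic
$$\chi(F^{-k}D)=d^k-\sum_{p\in D\cap P}\bigl(d^k-\#F^{-k}(p)\bigr)$$
is bounded in $k$. It follows that $\sum_{p\in D\cap P}w_p=1$. Hence no point of $P$ lies between two disjoint clean curves, and they are isotopic as unoriented curves. This applies to the $k$-lifts of a clean curve.

\smallskip
\textit{Step 4: sources.}
Draw an arrow from one $\Gamma$-orbit in $\cS$ to another if a curve of the first has a $1$-lift in the second. A \textit{source} is a strongly connected component that receives no arrow from the rest of $\cS$. Every orbit in $\cS$ can be reached from a source. By invariance of $\xi$, every source $\cK$ contains an arrow. Moreover, if $h$ is $\Gamma$-invariant and supported on $\cK$, then
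\begin{equation}\label{eq:max}
\cL h\leq h\text{ on }\cK\quad\Longrightarrow\quad\cL h=h\text{ on }\cK.
\end{equation}

Suppose first that some $1$-lift within $\cK$ has $i>0$ and some has $o>0$. Splicing gives a wide lift within $\cK$. So all the curves of $\cK$ are clean, and we call $\cK$ a \textit{clean source}. A wide lift is never the only lift. By Step 3 and repeated splicing, there are curves in $\cK$ with arbitrarily many $k$-lifts, all parallel to one curve of $\cK$.

Otherwise, after exchanging insides and outsides if necessary, every $1$-lift within $\cK$ has $i=0$. We call $\cK$ a \textit{Levy source}. The insides of the $1$-lifts in $\cK$ of a curve $\gamma\in\cK$ are then distinct components of the preimage of the inside of $\gamma$.

For $\gamma\in\cK$, let $h(\gamma)$ count the periodic points of $P$ inside $\gamma$. We have $h>0$ on $\cK$, because some curve in $\Gamma\gamma$ has a $\#P$-lift in $\cK$. Since $F$ is injective on periodic points, $\sum h(\delta)\leq h(\gamma)$, where $\delta$ runs over the $1$-lifts in $\cK$. By \eqref{eq:max}, every $\gamma\in\cK$ has a $1$-lift in $\cK$, and all such lifts have degree $1$.

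The number of points of $P$ inside a curve therefore cannot increase along an arrow, so it is constant on $\cK$. Thus $F$ maps the points of $P$ inside such a lift bijectively to those inside $\gamma$. Consequently all these points are periodic.

\smallskip
\textit{Step 5: there is no Levy source.}
Suppose that $\gamma_0$ lies in a Levy source, and take distinct $p,q\in P$ inside it. Let $\omega$ be the order of $F$ on the periodic points of $P$.

First, there is an $M$ such that, for all $n$, at most $M$ of the $n$-lifts of any essential curve $\gamma$ separate $p$ from $q$. Indeed, some curve of the source has $F^n(p)$ and $F^n(q)$ inside. An arc joining these two points inside it lifts under $F^n$ to an arc joining $p$ and $q$. The same holds for every $\Gamma$-translate of the arc. Only finitely many orbits of arcs and curves are involved, so some translate meets $\gamma$ in a uniformly bounded number of points. Every separating lift must cross the lifted arc.

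Next we show that no wide lift of a curve in $\cS$ separates $p$ from $q$. Suppose one does. By splicing, there is such a wide lift $\delta$ of a curve $\gamma$ in a source $\cK$. If $\cK$ is clean, splicing with the many parallel lifts from Step 4 contradicts the bound $M$. So $\cK$ is a Levy source.

The curve $\delta$ is clean. If $\omega\mid n$, every curve in $\Gamma\delta$ has an $n$-lift separating $p$ from $q$. By Step 3 it then has at most $M$ $n$-lifts in total. The number of $n$-lifts is non-decreasing in $n$, so this bound holds for all $n$. By splicing, we may assume that $\delta$ attains the largest number of lifts among all curves in $\Gamma\delta$ and all depths, say at depth $j$. Let $\delta'$ be a $j$-lift of $\delta$. By maximality and splicing, every curve in $\Gamma\delta'$ has connected preimage under every iterate.

Let $\gamma'\in\cK$ be a lift of $\gamma$ of degree $1$ at the same depth as $\delta'$. Its inside $D'$ lies in one side $U$ of $\delta'$. For $\psi\in\Gamma$, the set $F^{-n}(\psi U)$ is a disc mapping properly onto the disc $\psi U$. So every component of $F^{-n}(\psi D')$ is a disc, and no curve in $\Gamma\gamma'$ has a wide lift. But $\Gamma\gamma$ can be reached from $\Gamma\gamma'$, and $\gamma$ has a wide lift. Splicing gives a contradiction.

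Now let $\omega\mid k$ and $A:=F^{-k}(P)\setminus\{p,q\}$. Consider
$$h_k:=\frac1{(\#A)^2}\sum_{x,y\in A}\bigl(\Delta^k_{p,x}+\Delta^k_{q,y}-\Delta^k_{p,q}-\Delta^k_{x,y}\bigr).$$
In \eqref{eq:xi} only the terms with $x=y$ fail to cancel, so $\xi(h_k)\to0$.

For a $k$-lift $\delta$, let $s$ be the proportion of $A$ on the side not containing $p$. If $\delta$ does not separate $p$ from $q$, it contributes $2s^2/\deg\delta$ to $h_k$. If it does, it contributes $-2s(1-s)/\deg\delta$. For a curve in $\cS$, a separating lift is not wide, so one of its sides contains at most $\#P\deg\delta$ points of $A$. The negative contributions therefore total at most $2M\#P/\#A$ in absolute value.

On the other hand, every curve in $\Gamma\gamma_0$ has a $k$-lift of degree $1$ whose inside contains $p$, $q$ and at most $\#P$ points of $A$. For large $k$ this lift contributes at least $1$. So $\liminf\xi(h_k)>0$, a contradiction.

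\smallskip
\textit{Step 6: the orbifold.}
Every curve of $\cS$ is now clean. Hence the sum of $1/\deg\delta$ over all $k$-lifts equals $\cL^k1$ on $\cS$, and $\xi(\cL^k1)=\xi(1)$.

Fix $p\in P$ and put
$$A_k(e):=\{x\in F^{-k}(p)\setminus P:e_k(x)=e\}.$$
If $A_k(e)$ is non-empty for one $k$, its size tends to infinity with $k$. Suppose that this happens for $e$ and $e'$. Let $\mu$ be the uniform probability on $A_k(e)$ minus the uniform probability on $A_k(e')$. For a $k$-lift $\delta$, let $U_\delta$ be the side not containing $p$. Apply \eqref{eq:xi} to $\sum_x\mu(x)\Delta^k_{x,p}$ and to $-\frac12\sum_{x,y}\mu(x)\mu(y)\Delta^k_{x,y}$. This gives
$$\xi\Bigl(\sum_\delta\frac{\mu(U_\delta)}{\deg\delta}\Bigr)=\frac{u(p)}e-\frac{u(p)}{e'},\qquad
\xi\Bigl(\sum_\delta\frac{\mu(U_\delta)^2}{\deg\delta}\Bigr)=\sum_x\mu(x)^2\alpha(x).$$
The last sum tends to $0$. By Cauchy--Schwarz and $u(p)>0$, we get $e=e'$.

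Call this common value $\nu(p)$, and put $\nu=1$ outside $P$. Then $\nu(F(x))=e_1(x)\nu(x)$ for every $x$. So $\nu\geq2$ on $P$, and the Riemann--Hurwitz formula gives $\sum_{p\in P}(1-1/\nu(p))=2$. Since $\#P\geq4$, the signature is $(2,2,2,2)$.
\end{proof}

\subsection{The hyperbolic orbifold case}

Assume that the signature is not $(2,2,2,2)$. Fix a small $\epsilon>0$. For $\tau$ in Teichm\"uller space, put $U(\tau):=\sum1/\ell_\tau(\gamma)$, summed over the simple closed geodesics of length less than $\epsilon$. We use two results of Douady and Hubbard \cite[Proposition 3.3 and Theorem 7.1]{DH}.
\begin{itemize}
\item In the Teichm\"uller metric, $\|d\sigma\|\leq1$ and $\|d\sigma^2\|<1$ at every point.
\item Suppose that $b$ points are removed from a hyperbolic surface with a simple closed geodesic of length $\ell$. Then $1/\ell\leq\sum_i1/\ell_i+C(b,\epsilon)$, where the $\ell_i$ are the lengths of the new geodesics that are shorter than $\epsilon$ and homotopic to it in the original surface.
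\end{itemize}
Apply the second result to $S^2\setminus F^{-n}(P)\subset S^2\setminus P$. The smaller surface covers $(S^2\setminus P,\tau)$, so its short geodesics are lifts of short geodesics of $\tau$. Therefore
$$U(\sigma^n\tau)\leq\sum_{\ell_\tau(\gamma)<\epsilon}\frac{(\cL^n1)(\gamma)}{\ell_\tau(\gamma)}+C_n.$$

By Lemma \ref{lem:radius}, we can fix $n\geq2$ with $B^n1\leq1/2$. Average the inequality over the points $\psi\tau$, with $\psi$ in a fixed set $\Psi$ of representatives of $\Gamma_n\backslash\Gamma$. By \eqref{eq:B}, for every $\tau$ there is a $\psi\in\Psi$ with
\begin{equation}\label{eq:drift}
U(\sigma^n\psi\tau)\leq\tfrac12U(\tau)+C_n.
\end{equation}

Fix $\tau_0$, and choose $R\geq2C_n$ such that $U(\sigma^r\tau_0)\leq R$ for $0\leq r<n$. By Mumford's compactness theorem \cite{FM}, there is a compact set $C\ni\tau_0$ with $\{U\leq R\}\subseteq\Gamma C$. Put $b:=\operatorname{diam}C+1$. On the closed $b$-neighborhood of $C$, the derivatives of the finitely many maps $\sigma^n\psi$ have norm at most some $\lambda<1$.

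Write $k=jn+r$ with $0\leq r<n$. Apply $\sigma^r$ to $\tau_0$, and then apply $j$ maps $\sigma^n\psi$ chosen by \eqref{eq:drift}. After each of these maps, return to $C$ by an element of $\Gamma$. The composite sends the closed ball of radius $b$ about $\tau_0$ into a ball of radius $\lambda^jb$ centered in $C$.

For large $k$, the composite therefore maps this compact ball into itself. It strictly decreases distances, so it has a fixed point. Up to conjugation by an element of $\Gamma$, it is the pullback map of a word $\psi_1F\cdots\psi_kF$.

\subsection{The euclidean orbifold case}

For signature $(2,2,2,2)$, Teichm\"uller space is the upper half plane. The map $\sigma$ is given by an integer matrix of determinant $d$, and $\Gamma$ acts as a subgroup of finite index of $\mathrm{PSL}_2(\ZZ)$ \cite[\S9]{DH}. We may shrink $\Gamma$ to a normal subgroup. It suffices to find an element with a fixed point in some $\Gamma\sigma^k$.

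Represent $\sigma^k$ by $S\operatorname{diag}(1,D_k)S'$ with $S,S'\in\mathrm{SL}_2(\ZZ)$. If $D_k$ is bounded, there are finitely many cosets $\Gamma\sigma^k$. Then some $\sigma^k$ lies in $\Gamma$, and we are done.

Otherwise, the traces in $\Gamma\sigma^k$ are the numbers $x+D_kw$, where $\left(\begin{smallmatrix}x&y\\z&w\end{smallmatrix}\right)$ runs over $\Gamma S'S$. Fix a representative with $y\neq0$ in each coset of $\Gamma$, and fix $m\geq1$ with $\left(\begin{smallmatrix}1&0\\m&1\end{smallmatrix}\right)\in\Gamma$. Right multiplication by this matrix adds $my$ to $x$ and preserves $w$. So the trace can be made bounded independently of $k$. For large $D_k$ the resulting element is elliptic. This completes the proof of Proposition \ref{prop:twist}. \qed

\section{Realization by rational functions}\label{sec:real}

For $g\in\CC(x)$, let $\zeta(g)$ be the largest number of critical points with pairwise disjoint infinite orbits. We use the transversality theorem of Levin, Shen and van Strien \cite{LSS} in the following form. Suppose that $g$ is not a flexible Latt\`es map. Then the nearby maps that have the same critical multiplicities and satisfy the critical relations of $g$ lie in a manifold of dimension $\zeta(g)+3$.

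\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $(\cY_n)$ be the coherent family of $f$, and take $N$ and $F$ from Proposition \ref{prop:finite}. Every free point has a preimage under $F$ outside $Q'$. After a move (b), we may therefore assume that $F$ fixes every free point. Then $F$ is post-critically finite with post-critical set $Q$. If $f$ is post-critically finite, $F$ has the same portrait as $f$. Otherwise $\#Q\geq5$.

Apply Proposition \ref{prop:twist} with $\Gamma$ the domain of $\varphi^N$, and repeat the links $\psi_1F,\dots,\psi_kF$ periodically. In a block of $N$ consecutive links, the twists can be removed one at a time, starting with the last. Indeed, the relation $\psi F=F\varphi(\psi)$ and move (a) push a twist to the right until it leaves the block. So every such block lies in $\cY_N$. By Proposition \ref{prop:finite}, the first $n$ links lie in $\cY_n$ for every $n$.

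The fixed point in Teichm\"uller space turns the $k$ links into a rational chain $(g_1,\dots,g_k)$ with $\iota_k=\iota_0$. Let $\mathcal V$ be an irreducible component, through this point, of the variety of rational chains with $\iota_k=\iota_0$. Extend each point of $\mathcal V$ periodically and put $g:=g_1\cdots g_k$. Classes are locally constant, so the first $n$ links still lie in $\cY_n$. By Lemma \ref{lem:mon}, it suffices to find a point of $\mathcal V$ at which all these chains are generic.

If $f$ is post-critically finite, every chain is generic. Any $\overline\QQ$-point of $\mathcal V$ then proves the theorem, including (2).

Suppose that there are $r\geq1$ free points. By the Riemann existence theorem, the triples $(g_j,\iota_{j-1},\iota_j|_{Q'})$ form a finite unramified cover of the moduli space $\mathcal M_{0,Q}$, of dimension $\#Q-3$. Matching $k$ such triples cyclically imposes $k(\#Q'-3)$ equations. Therefore $\dim\mathcal V\geq kr$.

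A rational function has finitely many decompositions up to M\"obius transformations, and the markings take values in forward images of critical values. So the map sending a point of $\mathcal V$ to the conjugacy class of $g$ has countable fibers. The post-critical set of $g$ contains $\iota_0(Q)$, so $g$ is never a Latt\`es map. At a very general point of $\mathcal V$, every critical relation persists nearby. Transversality now gives $\zeta(g)\geq kr$.

For $j\geq0$ and $q$ free, put $z_{j,q}:=g_1\cdots g_j(\iota_j(q))$, so that $g(z_{j,q})=z_{j+k,q}$. Every infinite critical orbit of $g$ meets the orbit of one of the $kr$ points $z_{j,q}$ with $j<k$. Hence these $kr$ orbits are infinite and disjoint, and all the points $z_{j,q}$ are distinct.

It remains to exclude $z_{j,q}=\iota_0(p)$ with $j\geq1$ and $p\in Q$. If the $f$-orbit of $p$ stays in $Q'$, then $z_{j,q}$ would have a finite orbit. If $f^s(p)=q'$ is free, applying $g^t$ for large $t$ would give $z_{j+tk,q}=z_{tk-s,q'}$. Both are impossible, so all the chains are generic.
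\end{proof}

\section{Regular branch groups of genus zero}\label{sec:branch}

Identify $T$ with the words over an alphabet $X$ of size $d$. A group $G$ is \textit{fractal} if it is level-transitive, contains all sections of its elements, and the sections at a vertex $v$ of the stabilizer of $v$ fill $G$.

A closed fractal group is \textit{regular branch} if it has a subgroup $H$ of finite index such that $H^X\leq H$. The closure of $H$ contains a level stabilizer, so there is an $m\geq1$ with
$$\St_G(m+1)=\St_G(m)^X.$$
These are the groups of finite type in the sense of \cite{Sunic}.

Fix such $G$ and $m$. Put $G_n:=\pi_n(G)$ and $K_n:=\ker(G_n\to G_m)$ for $n\geq m$. We shall cut a periodic tower out of a long tower of covers. Its monodromy will automatically lie in $G$. To ensure that it is all of $G$, we show that any loss of monodromy is detected by a finite automaton.

\subsection{Towers of torsors}

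For a finite group $\Phi$ with a surjection onto $G_m$, let $E(\Phi)$ be the preimage of $G_{m+1}\leq G_m\wr\Sym(X)$ in $\Phi\wr\Sym(X)$. The construction $E$ preserves surjections, and $E(G_n)=G_{n+1}$ for $n\geq m$.

A \textit{torsor} on a sphere means a principal bundle over the complement of a finite set. It is connected exactly when its monodromy is surjective. A $(\Phi\wr\Sym(X))$-torsor on $S$ is the same as a branched cover $S'\to S$ of degree $d$ together with a $\Phi$-torsor on $S'$.

A \textit{tower} consists of the following data:
\begin{itemize}
\item spheres $S_0,S_1,\dots$;
\item a connected $G_m$-torsor $\cP_j^m$ on each $S_j$, whose branch set $B_j$ has at most $2d^m$ points;
\item for consecutive levels $j$ and $j+1$, a $G_{m+1}$-torsor $\cP_j^{m+1}$ lifting $\cP_j^m$, with an identification of its associated cover and $G_m$-torsor with $(S_{j+1},\cP_{j+1}^m)$.
\end{itemize}
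Write $f_{j+1}\colon S_{j+1}\to S_j$ for the covers.

A $\Phi$-torsor $\cM$ lifting $\cP_{j+1}^m$ gives a $(\Phi\wr\Sym(X))$-torsor on $S_j$. The preimage of $\cP_j^{m+1}$ in it is an $E(\Phi)$-torsor, which we denote by $\cM^\downarrow$. In particular we get $G_n$-torsors, defined recursively by
$$\cP_j^{n+1}:=(\cP_{j+1}^n)^\downarrow.$$
The action of the monodromy of $\cP_j^n$ on level $l\leq n-m$ defines the cover $S_{j+l}\to S_j$, and the sections at that level define $\cP_{j+l}^{n-l}$.

The branch points of $\cP_j^{m+1}$ outside $B_j$ are called \textit{loose}. The critical values of $f_{j+1}$ lie in $B_j$. Each point of $f_{j+1}(B_{j+1})$ lies in $B_j$ or is loose. We call a tower \textit{separated} if, for every $i$, the loose points of the levels $j\geq i$ have distinct images in $S_i$, none of them in $B_i$.

Fix a constant $c\geq|G_m|$. A \textit{state} at level $j$ is an isomorphism class of pairs $(\Phi,\cM)$, where $|\Phi|\leq c$ and $\cM$ is a $\Phi$-torsor that lifts $\cP_j^m$ and is unramified outside $B_j$. There are boundedly many states. The \textit{trivial state} is $(G_m,\cP_j^m)$.

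The \textit{successors} of a state $(\Phi,\cM)$ are the states one level down that are quotients of $(E(\Phi),\cM^\downarrow)$. The trivial state is a successor of the trivial state. A state is \textit{reachable} if it is obtained from a trivial state by taking successors. It is \textit{bad} if $\cM^\downarrow$ is disconnected.

\begin{lemma}\label{lem:auto}
For a suitable $c$ depending only on $G$ and $m$, the following hold.
\begin{enumerate}[\normalfont(1)]
\item If all the torsors $\cP_j^n$ of a tower are connected, then no reachable state is bad.
\item If an infinite separated tower has no reachable bad state, then all its torsors $\cP_j^n$ are connected.
\end{enumerate}
\end{lemma}

\begin{proof}
A reachable state is a quotient of some $\cP_j^n$, which proves (1).

For (2), suppose that some torsor is disconnected, and choose one with the smallest upper index. After renumbering the levels, it is $\cP_0^{n+1}$ with $n\geq m$. Let $H<G_{n+1}$ be its monodromy group. By minimality, $H$ surjects onto $G_n$. Also, for $1\leq j\leq n+1-m$ and $v$ at level $j$, the sections at $v$ of the stabilizer of $v$ in $H$ fill $G_{n+1-j}$.

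Write $v*g$ for the element that acts as $g$ below $v$ and trivially elsewhere. Put
$$R_j:=\{g\in K_{n+1-j}:v*g\in H\},\qquad\Phi_j:=G_{n+1-j}/R_j.$$
By the preceding paragraph, $R_j$ is normal and independent of $v$. Let $\cM_j$ be the quotient of $\cP_j^{n+1-j}$ by $R_j$.

For $j=n+1-m$, the pair $(\Phi_j,\cM_j)$ is the trivial state. Since $R_{j+1}^X\leq R_j$, the torsor $\cM_j$ is a quotient of $\cM_{j+1}^\downarrow$. Since $R_1^X\leq H\neq G_{n+1}$, the torsor $\cM_1^\downarrow$ is disconnected. We thus obtain a reachable bad state, and a contradiction, once we check that the pairs $(\Phi_j,\cM_j)$ are states.

\smallskip
\textit{Ramification.}
Let $z\notin B_j$ be a branch point of $\cP_j^{n+1-j}$. Its inertia generator $g$ lies in $K_{n+1-j}$, and $z$ is the image of a loose point of level at least $j$. By separation, the image of $z$ in $S_0$ is not a critical value of $S_j\to S_0$, and no other branch point of $\cP_j^{n+1-j}$ lies over it. So the inertia generator of $\cP_0^{n+1}$ at this image is $v*g'$, with $g'$ conjugate to $g$. Hence $g\in R_j$, and $\cM_j$ is unramified at $z$.

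\smallskip
\textit{Size.}
Fix $x\in X$. The map $g\mapsto x*g$ embeds $K_{n-j}/R_{j+1}$ in $K_{n+1-j}/R_j$. So it suffices to bound $|\Phi_1|$, and we may assume $n>m$. The torsor $\cM_1$ is connected and unramified outside $B_1$. Hence $\Phi_1$ has at most $2d^m$ generators.

Let $Z:=\ker(G_n\to G_{n-1})$, a subgroup of a power of $\Sym(X)$. Then $Z\leq K_n$ and $HZ^X=G_{n+1}$. Let $L$ be the projection of $H\cap K_n^X$ to the coordinate $x$. Let $R'$ be the projection of the subgroup whose other coordinates lie in $Z$. We have
$$R_1\leq R'\lhd L\leq G_n,\qquad[G_n:L]\leq|G_{m+1}|.$$
Writing each $x*g$ with $g\in K_n$ as an element of $HZ^X$ shows that $R'Z=K_n$. So $L/R'$ is a quotient of a subgroup of $Z$. By definition, $R'/R_1$ is a quotient of a subgroup of $Z^{d-1}$.

Both groups thus lie in the variety generated by $\Sym(X)$. In a variety generated by a finite group, the order of a group is bounded in terms of its number of generators \cite[Chapter 1]{Neu}. By Schreier's formula, $L/R_1$ has boundedly many generators, so $L/R'$ has bounded order. By Schreier's formula again, $R'/R_1$ has boundedly many generators, so it has bounded order too. This bounds $|\Phi_1|$ by a constant $c$.
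\end{proof}

\subsection{Closing up the tower}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Suppose that $G$ is realizable up to iteration. By Theorem \ref{thm:real}, it is so over $\CC$. Then infinitely many $G_n$ have genus zero, and by L\"uroth's theorem all of them do.

Conversely, take $N$ large and a rational function with monodromy group $G_N$. It gives a connected $G_N$-torsor on $S_0$. Taking sections repeatedly gives $G_{N-j}$-torsors on the intermediate covers $S_j$, for $j\leq N-m$. These covers are spheres, and the torsors are connected because $G$ is fractal. The set $B_j$ consists of the critical values of $S_{j+m}\to S_j$, so it has at most $2d^m$ points. We obtain a tower, and by Lemma \ref{lem:auto}(1) it has no reachable bad state.

Let $W_j$ be the set of reachable states at level $j$. The number of triples $(S_j,\cP_j^m,W_j)$ up to homeomorphism is bounded independently of $N$. So two levels $i<i+k$ give isomorphic triples. Identify these levels and repeat the segment between them. In the resulting periodic tower, each set $W_j$ contains the trivial state and no bad state, and the successors of its elements lie in $W_{j-1}$. So the periodic tower has no reachable bad state.

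Now precompose each $f_j$, periodically in $j$, with a homeomorphism isotopic to the identity rel $B_j$. States are unramified outside $B_j$, so the isotopy identifies each state with itself. Successors and bad states are therefore unchanged.

We can choose these homeomorphisms so that the tower becomes separated. View the periodic tower as a self-map of the disjoint union of $k$ spheres. We need the forward orbits of the finitely many loose points to be infinite, pairwise disjoint, and disjoint from the sets $B_j$. Suppose that the first $t$ points of these orbits are distinct and avoid the $B_j$. An arbitrarily small perturbation near the last points achieves the same for $t+1$. The condition for each $t$ is thus open and dense in the space of allowed homeomorphisms. By Baire's theorem, all the conditions can be met at once.

By Lemma \ref{lem:auto}(2), every $\cP_0^n$ is now connected. So the branched self-cover $F:=f_1\cdots f_k$ of $S_0$ has $G(F)$ conjugate to $G^{[k]}$. Theorem \ref{thm:real}, applied to $F$, completes the proof.
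\end{proof}

\end{document}
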